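\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\spn}{span}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cla}[thm]{Claim}
\newtheorem{prb}{Problem}

\title{Nearly $k$-distance sets via limit directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $m_k(d)$ be the maximum size of a set in $\R^d$ with at most $k$ distinct distances. Frankl and Kupavskii showed that, if $k\le 3$ or $d$ is large in terms of $k$, this maximum does not grow when the $k$ distances are replaced by $k$ sufficiently short subintervals of $[1,\infty)$. In the same range, they found the exact maximum number of pairs in a large separated set whose distances lie in $k$ unit intervals.

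We give a short proof of both results, including the version for $n$ points and intervals of length $cn^{1/d}$. We pass to the limit of the directions between the points, which turns approximate flatness and orthogonality into exact linear algebra. The Tur\'an-type result then follows by one count of cliques.
\end{abstract}

\section{Introduction}
We first fix the terminology. A set is a \emph{$k$-distance set} if at most $k$ different distances occur between its distinct points, and $m_k(d)$ is the maximum size of such a set in $\R^d$. A set is \emph{separated} if no two of its points are closer than $1$. The \emph{Tur\'an number} $T(n,m)$ counts the edges of the complete $m$-partite graph on $n$ vertices whose parts differ in size by at most one. Our aim is a short proof of the following theorem.

\begin{thm}[Frankl and Kupavskii \cite{FK}]\label{main}
Let $k,d\ge 1$, and suppose that $k\le 3$ or $d>16^k$.
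\begin{itemize}
\item[(i)] There is $\ep=\ep(k,d)>0$ with the following property. If $t_1,\dots,t_k\ge 1$ and all distances between distinct points of $P\subseteq\R^d$ lie in $\bigcup_{i=1}^k[t_i,t_i+\ep]$, then $|P|\le m_k(d)$.
\item[(ii)] If $d\ge 2$, there are $n_0=n_0(k,d)$ and $c=c(k,d)>0$ with the following property. Let $n\ge n_0$, and let $w=1$ or $w=cn^{1/d}$. If $t_1,\dots,t_k>0$ and $P\subset\R^d$ is a separated set of $n$ points, then at most $T(n,m_k(d-1))$ pairs in $P$ have their distance in $\bigcup_{i=1}^k[t_i,t_i+w]$. Equality holds for suitable $P$ and $t_1,\dots,t_k$.
\end{itemize}
\end{thm}

In \cite{FK} the second range is $d\ge d_0(k)$ with an unspecified $d_0(k)$. The value $16^k$ is a by-product of our argument. The condition $d\ge2$ in (ii) is necessary, since $T(n,m_k(0))=T(n,1)=0$, and the proof in \cite{FK} assumes it as well.

Section~\ref{equal} lists the facts about $m_k(d)$ that we use, and Section~\ref{nearly} reviews earlier work. Section~\ref{limits} introduces limit directions. In Section~\ref{results} we state the result behind both parts of Theorem~\ref{main} and compare our proof with the original one. The proofs are in Section~\ref{proofs}.

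\subsection{Equal distances}\label{equal}
The function $m_k(d)$ is non-decreasing in both arguments, with $m_k(0)=1$ and $m_1(d)=d+1$. In general,
\begin{equation}\label{bbs}
\binom{d+1}{k}\le m_k(d)\le\binom{d+k}{k}\le\frac{(d+k)^k}{k!}.
\end{equation}
The lower bound comes from the vectors of weight $k$ in $\{0,1\}^{d+1}$. The upper bound is the theorem of Bannai, Bannai and Stanton \cite{BBS} and Blokhuis \cite{Blok}.

In low dimensions we need Table~\ref{small}. The values of $m_2(d)$ are due to Kelly \cite{Kel}, Croft \cite{Cro} and Lison\v ek \cite{Lis}. The bounds on $m_3(d)$ come from an arithmetic progression, the regular heptagon and the icosahedron for $d\le3$, from Sz\"oll\H osi and \"Osterg\aa rd \cite[Table~1]{SO} for $d=4,5$, and from \eqref{bbs} for $d\ge6$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|rrrrrrrr|}
\hline
$d$ & 1&2&3&4&5&6&7&8\\ \hline
$m_2(d)=$ & 3&5&6&10&16&27&29&45\\
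$m_3(d)\ge$ & 4&7&12&16&24&35&56&84\\ \hline
\end{tabular}
\caption{Two- and three-distance sets in low dimensions.}\label{small}
\end{table}

\subsection{Nearly equal distances}\label{nearly}
The problem in Theorem~\ref{main}~(ii) goes back to Erd\H os, Makai, Pach and Spencer \cite{EMPS}, who solved it for $k=1$. Erd\H os, Makai and Pach solved it asymptotically in the plane \cite{EMP}. They also treated $k=2$, exactly for $d\ne4,5$ and asymptotically for $d=4,5$ \cite{EMP2}. For the full theorem, we know of no proof other than that of \cite{FK}.

The extremal construction comes from these papers. Take a $k$-distance set $X\subset\R^{d-1}$ of size $m=m_k(d-1)$, scaled so that all its distances are at least $n^2$. Distribute $n$ points as evenly as possible into columns $(x,1),(x,2),\dots$, one for each $x\in X$. If two points of $X$ are at distance $t$, then all distances between their columns lie in $[t,\sqrt{t^2+n^2}]\subset[t,t+1]$. So this separated set has at least $T(n,m)$ pairs with distances in $k$ unit intervals, and only the upper bounds in Theorem~\ref{main} remain to be proved.

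\subsection{Limit directions}\label{limits}
For distinct points $p,q$, put $|pq|=\|q-p\|$ and $e_{pq}=(q-p)/|pq|$.

We consider finite sets $S$ of labelled points in a fixed Euclidean space of any dimension. The positions of the points depend on a parameter $\nu\in\mathbb N$, which we suppress, and they are distinct for each $\nu$. All limits are taken as $\nu\to\infty$. We call $S$ \emph{convergent} if every $e_{pq}$ has a limit $u_{pq}$ and every ratio $|pq|/|p'q'|$ has a limit in $[0,\infty]$. By compactness, every $S$ becomes convergent along a subsequence. Subsets of convergent sets are convergent.

For a point $p$ of a convergent set $S$, let
\[V_p(S)=\spn\{u_{pq}: q\in S\setminus\{p\}\}.\]
We say that $p$ is \emph{$d$-flat in $S$} if $\dim V_p(S)\le d$ and $|pq|\to\infty$ for all $q\in S\setminus\{p\}$. A convergent set $S$ is a \emph{$(k,d)$-configuration} if
\begin{itemize}
\item its pairs are coloured with at most $k$ colours, independently of $\nu$, and the lengths of two pairs of the same colour always differ by at most $1$;
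\item all but at most two of its points are $d$-flat in $S$.
\end{itemize}
A set with a $0$-flat point is a singleton, so a $(k,0)$-configuration has at most two points.

\subsection{Main result}\label{results}
We deduce both parts of Theorem~\ref{main} from the next statement, which is a limit form of the bound on almost flat sets in \cite{FK}.

\begin{thm}\label{conf}
Let $k,d\ge1$. Every $(k,d)$-configuration has at most $m_k(d)$ points, provided that
\begin{itemize}
\item[(i)] $d\ge16^k$, or
\item[(ii)] $k\le3$.
\end{itemize}
\end{thm}

Several ideas in our proof are inherited. Splitting the set into clusters, and using the near-orthogonality of short and long segments, are the basis of \cite{EMP2,FK}. From \cite{FK} we also take the two exceptional points, the use of Theorem~\ref{erdos} below, the use of a twin of a point to find a normal vector, the count over pairs of clusters for $k=3$, and the numerical comparisons in Claim~\ref{num}. Both papers use compactness for sets whose distances have bounded ratios. Recording the limits of all directions and ratios is a familiar device for compactifying configuration spaces; see \cite{Sin}.

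The simplification has three sources.

First, the spaces $V_p(S)$ see all scales at once. The quantitative lemmas on intersecting approximate subspaces in \cite[Section~2.1]{FK}, and the hierarchy of constants that they require, are replaced by the fact that dimensions of orthogonal subspaces add up.

Second, one structural statement, Lemma~\ref{clusters}, serves for all $k$. It rests on counting the colours between two clusters. We therefore need neither the backward induction on the position of a large ratio $t_{i+1}/t_i$, nor the cases for $k=3$ that compare $t_3-t_2$ with $t_1$ \cite[Sections~2.2 and~2.3]{FK}.

Third, in the Tur\'an-type problem we ask only that each point of a clique, apart from two, has a twin. The twins need not be joined to each other, and so a direct count finds such a clique. This replaces the random sampling, the hypergraph theorem of Erd\H os and the repeated use of the K\H ov\'ari--S\'os--Tur\'an theorem in \cite[Section~2.5]{FK}. Our two exceptional points may stay close together, so we also avoid the separate asymptotic theorem used there to discard short distances.

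The only results that we quote are \eqref{bbs}, Table~\ref{small} and Theorem~\ref{erdos}. All three are quoted in \cite{FK} too.

\section{Proofs}\label{proofs}
Here is the plan. Rescaled to diameter $1$, a configuration converges to an exact few-distance set $B$, and the points with a common limit form a cluster. If a cluster is not orthogonal to $B$, then some distance of $B$ uses up more than one colour. Thus we gain either dimensions or a colour when we apply induction to the clusters. Subsection~\ref{aux} makes this precise. Subsections~\ref{large} and~\ref{few} derive Theorem~\ref{conf} by arithmetic, and Subsection~\ref{deduce} deduces Theorem~\ref{main}.

\subsection{Auxiliary lemmas}\label{aux}

\begin{lem}\label{triangle}
Any three distinct points $p,q,z$ satisfy
\[\left|\langle e_{pq},e_{pz}\rangle-\frac{|pz|-|qz|}{|pq|}\right|\le\|e_{pz}-e_{qz}\|.\]
\end{lem}

\begin{proof}
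From $q-p=|pz|\,e_{pz}-|qz|\,e_{qz}$ and $\langle e_{pz},e_{qz}\rangle\le1$ we get
\[\langle q-p,e_{qz}\rangle\le|pz|-|qz|\le\langle q-p,e_{pz}\rangle.\]
The outer terms differ by at most $|pq|\,\|e_{pz}-e_{qz}\|$. Divide by $|pq|$.
\end{proof}

\begin{lem}\label{clusters}
Let $S$ be a $(k,d)$-configuration with $|S|\ge3$. There are integers $a\ge1$, $b\ge0$ and $1\le j\le d$ with $a+b\le k$, a partition of $S$ into at most $m_a(j)$ clusters, and an integer $0\le\tau(R)\le j$ for each cluster $R$, such that the following hold.
\begin{itemize}
\item[(a)] Each cluster $R$ is a $(b,d-\tau(R))$-configuration. Every point of $R$ that is $d$-flat in $S$ is $(d-\tau(R))$-flat in $R$.
\item[(b)] If $a+b=k$, then $\tau(R)=j$ for every $R$.
\item[(c)] If $a=1$ and $b=k-2$, then there are $j+1$ clusters and $\sum_R\tau(R)\ge\binom{j+1}{2}$.
\end{itemize}
\end{lem}

\begin{proof}
Since $S$ has a $d$-flat point, its diameter $\Delta$ tends to infinity. Fix $o\in S$. As $S$ is convergent, the limit $\bar p=\lim (p-o)/\Delta$ exists for each $p\in S$. The set $B$ of these limits has diameter $1$. Let $a$ be the number of its distances, and let $j$ be the dimension of $U=\spn(B-B)$, so that $|B|\le m_a(j)$. If $\bar p\ne\bar z$, then $u_{pz}$ is the direction of $\bar z-\bar p$. Hence $U\subseteq V_p(S)$ for every $p\in S$, and in particular $j\le d$.

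The clusters are the fibres of the map $p\mapsto\bar p$. We write $\bar R\in B$ for the image of a cluster $R$. Let $b$ be the total number of colours that occur inside clusters. Because $\Delta\to\infty$, the value $\|\bar p-\bar q\|$ depends only on the colour of $pq$. There are $b$ colours of value $0$, and each of the $a$ distances of $B$ is the value of at least one colour. So $a+b\le k$, and
\begin{equation}\label{budget}
\text{at most $k-a-b+1$ colours occur between any two given clusters.}
\end{equation}

Say that a cluster $R$ \emph{leans towards} another cluster $R'$ if $\langle u_{pq},\bar R'-\bar R\rangle\ne0$ for some distinct $p,q\in R$ such that $p$ is $d$-flat in $S$. Let $U_R\subseteq U$ be the span of the vectors $\bar R'-\bar R$ for which $R$ does not lean towards $R'$, and put $\tau(R)=\dim U_R$. If $p\in R$ is $d$-flat in $S$, then $V_p(R)$ and $U_R$ are orthogonal subspaces of $V_p(S)$. Thus $\dim V_p(R)\le d-\tau(R)$, which gives (a).

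Suppose that $R$ leans towards $R'$, as witnessed by $p,q$. Let $u$ be the unit vector in the direction of $\bar R'-\bar R$. For each $z\in R'$, both $e_{pz}$ and $e_{qz}$ tend to $u$, so Lemma~\ref{triangle} gives
\[\frac{|pz|-|qz|}{|pq|}\to\langle u_{pq},u\rangle\ne0.\]
Since $|pq|\to\infty$, we can rename $p,q$ as $p^-,p^+$ in such an order that $|p^+z|-|p^-z|\to+\infty$ for every $z\in R'$. So at least two colours occur between $R$ and $R'$. By \eqref{budget}, this is impossible if $a+b=k$. In that case $U_R=U$ for all $R$, which is (b).

If moreover $R'$ leans towards $R$, choose $z^-,z^+\in R'$ in the same way. Then
\[|p^-z^-|<|p^+z^-|<|p^+z^+|\]
for large $\nu$, and both gaps tend to infinity. So at least three colours occur between $R$ and $R'$. By \eqref{budget}, in case (c) no two clusters lean towards each other. In that case $B$ is also a regular simplex with $j+1$ vertices, so $\tau(R)$ is the number of other clusters towards which $R$ does not lean. Each pair of clusters therefore contributes at least $1$ to $\sum_R\tau(R)$.
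\end{proof}

If $b=0$ in Lemma~\ref{clusters}, then all clusters are singletons and $|S|\le m_k(d)$. This always happens for $k=1$, and it starts both inductions below.

\subsection{Proof of Theorem~\ref{conf} (i)}\label{large}
Put $g_k(d)=(d+4^k)^k/k!$. We show by induction on $k\ge1$ that, for every $d\ge0$, every $(k,d)$-configuration $S$ satisfies
\begin{equation}\label{ind}
|S|\le\max\big\{m_k(d),\ (1-2^{-k})\,g_k(d)\big\}.
\end{equation}
By \eqref{bbs}, the right-hand side is at most $g_k(d)$.

As $g_k(d)\ge4$, we may assume that $|S|\ge3$ and apply Lemma~\ref{clusters}. We may also assume that $b\ge1$. By induction, $|R|\le g_b(d-\tau(R))$ for each cluster $R$. Write $D=d+4^k$.

\medskip
\textbf{Case 1:} $a+b=k$. Let $x=j+a$ and $y=d-j+4^b$, so that $x+y\le D$. By \eqref{bbs}, Lemma~\ref{clusters}~(b) and the binomial theorem,
\[|S|\le\frac{x^a}{a!}\cdot\frac{y^b}{b!}\le\frac{(x+y)^k-x^k-y^k}{k!}\le(1-2^{-k})\,g_k(d),\]
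where the last step uses $\max\{x,y\}\ge(x+y)/2$.

\medskip
\textbf{Case 2:} $a+b<k$. There are at most $m_{k-1-b}(d)$ clusters, so
\[|S|\le\frac{D^{k-1-b}}{(k-1-b)!}\cdot\frac{D^b}{b!}\le\frac{(2D)^{k-1}}{(k-1)!}=\frac{k2^{k-1}}{D}\,g_k(d)\le\frac12\,g_k(d).\]

This proves \eqref{ind}. Now let $d\ge16^k$. By \eqref{bbs}, Bernoulli's inequality and $k(4^k+k)\le8^k$,
\[m_k(d)\ge\frac{(d-k)^k}{k!}=\Big(1-\frac{4^k+k}{D}\Big)^kg_k(d)\ge\Big(1-\frac{8^k}{D}\Big)g_k(d)\ge(1-2^{-k})\,g_k(d).\]
Hence the maximum in \eqref{ind} is $m_k(d)$.\qed

\subsection{Proof of Theorem~\ref{conf} (ii)}\label{few}
The following inequalities are consequences of \eqref{bbs} and Table~\ref{small}. We check them in the Appendix.

\begin{cla}\label{num}
For $k\in\{2,3\}$ and $d\ge1$ we have
\[\binom{d+k-1}{k-1}+1\le m_k(d)\qquad\text{and}\qquad(d-i+1)\,m_{k-1}(i)\le m_k(d)\quad(1\le i<d).\]
\end{cla}

We use induction on $k$. Let $S$ be a $(k,d)$-configuration. Since $m_k(d)\ge2$, we may assume that $|S|\ge3$ and apply Lemma~\ref{clusters}. Again we may assume that $b\ge1$, and so $k\in\{2,3\}$.

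By induction, $|R|\le m_b(d-\tau(R))$ whenever $\tau(R)<d$. If $\tau(R)=d$ and $R$ contains a point that is $d$-flat in $S$, then $|R|=1=m_b(0)$. So the bound $|R|\le m_b(d-\tau(R))$ can fail only for a cluster that consists of the two points of $S$ that are not $d$-flat. Consequently
\begin{equation}\label{sum}
|S|\le1+\sum_R m_b(d-\tau(R)),
\end{equation}
and the term $1$ can be omitted if $j<d$.

\medskip
\textbf{Case 1:} $a+b=k$. Then $\{a,b\}=\{1,k-1\}$, and $\tau(R)=j$ for all $R$. If $j<d$, then $|S|\le m_a(j)\,m_b(d-j)$, which equals $(d-i+1)\,m_{k-1}(i)$ for $i=j$ or $i=d-j$. If $j=d$, then $|S|\le1+m_{k-1}(d)\le1+\binom{d+k-1}{k-1}$.

\medskip
\textbf{Case 2:} $a+b<k$. Then $k=3$ and $a=b=1$. By \eqref{sum} and Lemma~\ref{clusters}~(c),
\[|S|\le1+(j+1)(d+1)-\binom{j+1}{2}=1+\sum_{i=0}^j(d+1-i)\le1+\binom{d+2}{2}.\]

In both cases Claim~\ref{num} gives $|S|\le m_k(d)$.\qed

\subsection{Proof of Theorem~\ref{main}}\label{deduce}

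\begin{proof}[Proof of (i)]
Suppose that the statement fails for each $\ep=1/\nu$. Take $m_k(d)+1$ points of a counterexample, label them, and colour each pair by the index of an interval that contains its length. After scaling by $\nu$, all distances are at least $\nu$, and lengths of the same colour differ by at most $1$. Along a subsequence, the colouring is constant and the set is convergent. It lies in $\R^d$, so it is a $(k,d)$-configuration, contrary to Theorem~\ref{conf}.
\end{proof}

For (ii) we need one classical fact about graphs.

\begin{thm}[Erd\H os \cite{Erd}; see also \cite{BN}]\label{erdos}
For every $m\ge2$ there are $\delta>0$ and $n_1$ such that, in any graph with $n\ge n_1$ vertices and more than $T(n,m)$ edges, some edge belongs to at least $\delta n^{m-1}$ cliques of size $m+1$.
\end{thm}

\begin{proof}[Proof of (ii)]
Let $m=m_k(d-1)\ge2$. We show that there is $C=C(k,d)$ such that the upper bound $T(n,m)$ holds for intervals of length $w$ whenever $w\ge1$ and $n\ge Cw^d$. We can then take $n_0=C$ and $c=C^{-1/d}$. As $cn^{1/d}\ge1$ for $n\ge n_0$, the construction in Section~\ref{nearly} gives equality for both values of $w$.

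Suppose that there is no such $C$. Fix $\nu\in\mathbb N$, and partition the unit sphere of $\R^d$ into $A=A(\nu,d)$ cells of diameter at most $1/\nu$. Choose a counterexample $P$ for which $n/w^d$ is so large that $n\ge n_1$ and
\[N:=\big(m+(kA)^m\big)(3\nu w)^d<\delta n.\]
Join two points of $P$ if their distance lies in one of the $k$ intervals, and colour the edge by the index of such an interval. Theorem~\ref{erdos} provides an edge $xy$ that lies in at least $\delta n^{m-1}$ cliques of size $m+1$.

Let $Q$ be a clique of size $m$. The \emph{type} of a common neighbour $p$ of $Q$ records, for each $z\in Q$, the colour of $pz$ and the cell that contains $e_{pz}$. There are at most $(kA)^m$ types. Call $p$ \emph{bad for $Q$} if it is within distance $\nu w$ of a point of $Q$, or if all common neighbours of its type are within distance $\nu w$ of $p$. The bad points are covered by $m+(kA)^m$ balls of radius $\nu w$, one for each point of $Q$ and one for each type. Since $P$ is separated, comparing volumes shows that each ball contains at most $(2\nu w+1)^d\le(3\nu w)^d$ points of $P$. So at most $N$ points are bad for $Q$.

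At most $n^{m-2}$ cliques $Q$ of size $m$ contain $x$ and $y$, and $n^{m-2}N<\delta n^{m-1}$. Hence there is a clique $S$ of size $m+1$, containing $x$ and $y$, in which no $p\in S\setminus\{x,y\}$ is bad for $S\setminus\{p\}$. Each such $p$ has a \emph{twin}: a common neighbour $q$ of $S\setminus\{p\}$, of the same type as $p$, with $|pq|>\nu w$. Put $v_p=e_{pq}$. For every $z\in S\setminus\{p\}$ we have $|pz|>\nu w$, and Lemma~\ref{triangle} gives
\[|\langle v_p,e_{pz}\rangle|\le\frac{w}{|pq|}+\frac1\nu\le\frac2\nu.\]

Do this for each $\nu$, label the points of $S$ with $x,y$ first, and scale $S$ by $1/w$. Lengths of the same colour now differ by at most $1$. Along a subsequence, the colouring is constant, $S$ is convergent, and each $v_p$ converges. For $p\notin\{x,y\}$, all distances from $p$ tend to infinity, and $V_p(S)\subseteq\R^d$ is orthogonal to the unit vector $\lim v_p$. Thus $S$ is a $(k,d-1)$-configuration with $m_k(d-1)+1$ points, contrary to Theorem~\ref{conf}.
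\end{proof}

\section{Concluding remarks}
The second inequality of Claim~\ref{num} is forced by the theorem itself. Indeed, as in the product construction of \cite{EMP2,FK}, take the product of a largest $(k-1)$-distance set in $\R^i$ and a much larger regular simplex in $\R^{d-i}$. It has $(d-i+1)\,m_{k-1}(i)$ points, and its distances lie in $k$ arbitrarily short intervals.

Products also show that Theorem~\ref{main}~(i) is false for $k=4$ and $d=3$, and for every fixed $d\ge2$ once $k$ is large \cite{FK}. So a threshold that grows with $k$ is needed. We have not tried to optimise the value $16^k$.

\begin{prb}
Does Theorem~\ref{main} hold with $16^k$ replaced by a polynomial in $k$?
\end{prb}

\section*{Appendix}

\begin{proof}[Proof of Claim~\ref{num}]
Let $k=2$. The two left-hand sides are $d+2$ and $(d-i+1)(i+1)$. For $d\ge4$, both are at most $(d+2)^2/4\le\binom{d+1}{2}\le m_2(d)$. For $d=1,2,3$ they are at most $3,4,6$ respectively, while $m_2(d)=3,5,6$.

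Let $k=3$. For $d\le8$, Table~\ref{small} gives the following values.
\[
\begin{array}{c|rrrrrrrr}
d&1&2&3&4&5&6&7&8\\ \hline
\binom{d+2}{2}+1&4&7&11&16&22&29&37&46\\[2pt]
\max_{1\le i<d}\,(d-i+1)\,m_2(i)&-&6&10&15&20&32&54&81\\[2pt]
\text{lower bound on }m_3(d)&4&7&12&16&24&35&56&84
\end{array}
\]
For $d\ge9$ and $1\le i\le d$, the AM--GM inequality for $2(d-i+1)$, $i+1$ and $i+2$ yields
\[(d-i+1)\binom{i+2}{2}\le\frac{(2d+5)^3}{108}<\binom{d+1}{3}.\]
The strict inequality holds at $d=9$, where it says that $12167<108\cdot120$, and the ratio $(2d+5)^3/\big((d+1)d(d-1)\big)$ decreases with $d$. By \eqref{bbs}, the case $i=d$ gives the first inequality of the claim, and the cases $i<d$ give the second.
\end{proof}

\end{document}
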